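\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ii}{\mathbf i}
\newcommand{\hG}{\widehat\Gamma}
\newcommand{\pt}{[\mathrm{pt}]}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Gamma conjectures and conifold transitions}
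\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Galkin's Gamma conjecture III passes from a small resolution of a nodal projective threefold to its smoothing. The topological form of Gamma conjecture II also passes to the smoothing, whenever its quantum cohomology is semisimple. No positivity of the anticanonical class is assumed. The main step is unconditional: the $\hG$-integral structure of the smoothing is a subquotient of a limit of that of the resolution. We also show that Gamma conjecture III may be checked on any open set of quantum parameters.
\end{abstract}

\maketitle

\section{Introduction}

Dubrovin's conjecture \cite{Dub} predicts that the Stokes matrix of a semisimple quantum cohomology is the Gram matrix of a full exceptional collection. Galkin, Golyshev and Iritani \cite{GGI} sharpened it to Gamma conjecture II, using the $\hG$-integral structure of \cite{Iri09,KKP}. Its topological form says that the asymptotically exponential fundamental solution (AEFS) of the Dubrovin connection comes from classes in topological $K$-theory. Without semisimplicity, the AEFS is replaced by a decomposition of the space of flat sections indexed by the quantum spectrum. Galkin's Gamma conjecture III says that this decomposition comes from a decomposition of the $K$-group; see \cite[Section 2]{Iri23}, and \cite{SS} for a categorical version.

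Progress has come one family at a time. Gamma conjecture II has been proved for Grassmannians \cite{GGI}, toric Fano manifolds \cite{FZ}, quadrics \cite{HK}, del Pezzo surfaces \cite{HKLSu} and Milnor hypersurfaces \cite{HKLSo}; see also \cite{Li}. Sanda and Shamoto \cite{SS} treated Fano complete intersections of index at least two. Shen and Shoemaker \cite{ShSh} treated the extremal quantum connection of a standard flip. These proofs use explicit knowledge of the quantum differential equation or of a mirror.

Here we transfer the conjectures between varieties whose quantum differential equations need not be known. A \emph{conifold transition} $Y\rightsquigarrow X$ consists of a smooth projective threefold $Y$, a contraction $\pi\colon Y\to X_0$ of disjoint $(-1,-1)$-curves $C_1,\dots,C_k$ to the nodes of a projective threefold, and a nearby fibre $X$ of a projective smoothing of $X_0$. The two threefolds have different topology and different Gamma classes, and semisimplicity can be lost. Our main result is proved in \textbf{Theorem \ref{thm:main}}.

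\begin{thm}\label{thm:A}
Let $Y\rightsquigarrow X$ be a conifold transition, and assume that the big quantum cohomology of $Y$ converges. Then so does that of $X$, and the following hold.
\begin{enumerate}
\item If $Y$ satisfies Gamma conjecture III, then so does $X$.
\item If $Y$ satisfies the topological form of Gamma conjecture II and the big quantum cohomology of $X$ is semisimple, then $X$ satisfies the topological form of Gamma conjecture II.
\end{enumerate}
\end{thm}

The proof also determines the Stokes data of $X$. Let $\Lambda\subset K(Y)$ consist of the classes of degree zero on every $C_i$. There is a natural surjection $\rho_K\colon\Lambda\to K(X)$. The Stokes lattices of $X$ are obtained by grouping those of $Y$ whose eigenvalues collide, intersecting with $\Lambda$, and applying $\rho_K$. This rests on the following comparison, proved in \textbf{Theorem \ref{thm:limit}}, which assumes no Gamma conjecture.

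\begin{thm}\label{thm:B}
Under the same convergence assumption, the flat section of a class $F\in K(Y)$ has a limit as the quantum parameters of $C_1,\dots,C_k$ tend to $1$ if and only if $F\in\Lambda$. In that case the limit projects to the flat section of $\rho_K(F)$.
\end{thm}

\begin{cor}\label{cor:toric}
Let $X$ be a smooth Fano threefold that degenerates to a toric Fano threefold with only nodes. Then $X$ satisfies Gamma conjecture III. If its big quantum cohomology is semisimple, it satisfies the topological form of Gamma conjecture II.
\end{cor}

\noindent These threefolds were classified by Galkin \cite{Gal}. They include the Milnor hypersurface $H_{2,2}$. They also include the intersection of two quadrics in $\bbP^5$, which degenerates to $\{x_0x_1=x_2x_3=x_4x_5\}$ and is not semisimple.

The behaviour of Gromov--Witten invariants under conifold transitions was determined by Li and Ruan \cite{LR}. The closest earlier work is that of Iritani and Xiao \cite{IX}, who exhibited the quantum connection of $X$ as a subquotient of a limit of that of $Y$; see also \cite{LLW}. Mi and Shoemaker \cite{MS} studied other extremal transitions with the $\hG$-integral structure. In the Calabi--Yau case, it is familiar from the physics of conifold transitions that multiple covers compensate the change of the term $\zeta(3)c_3$. The same cancellation appears in Theorem \ref{thm:B}. What we add is the passage of the lattice together with its Stokes decomposition. For this we prove a propagation statement, \textbf{Proposition \ref{prop:global}}, in the spirit of the global Gamma-I theorem of \cite{HKLSu}.

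Our results fall short of the conjectures themselves. Theorem \ref{thm:A} is a transfer principle, in one direction and in dimension three. It concerns $K$-theory classes and constructs no exceptional objects. We do not prove Gamma conjecture II or III in general.

Section 2 fixes notation. Section 3 constructs the Stokes decomposition in families and proves the propagation statement. Section 4 compares the topology and the quantum products of $Y$ and $X$. Section 5 proves Theorem \ref{thm:B}, and Section 6 proves Theorem \ref{thm:A} and Corollary \ref{cor:toric}.

\section{Preliminaries}

Let $X$ be a smooth projective variety. We write $H^*(X)$ for its even cohomology with complex coefficients, and $K(X)$ for its topological $K^0$-group modulo torsion. The Euler pairing $\chi$ on $K(X)$ is unimodular.

\subsection{Quantum cohomology}

Write $\tau=\sigma+\tau'\in H^*(X)$, where $\sigma$ is the component in $H^2(X)$. The quantum product is
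\[
(\alpha_1*_\tau\alpha_2,\alpha_3)=\int_X\alpha_1\alpha_2\alpha_3+\partial_{\alpha_1}\partial_{\alpha_2}\partial_{\alpha_3}\Phi,
\qquad
\Phi=\sum_{\beta\ne0}\sum_{n\ge0}\frac{e^{\sigma\cdot\beta}}{n!}\langle\tau',\dots,\tau'\rangle_{0,n,\beta}.
\]
Call $\beta\neq0$ \emph{active} if some genus-zero primary invariant of class $\beta$ is nonzero. Fix norms on $H^*(X)$ and $H_2(X,\bbR)$.

\begin{defn}\label{def:conv}
The big quantum cohomology of $X$ \emph{converges} if there are $c,\delta>0$ such that
\[
\sum_{\beta\ne0}\sum_{n\ge0}\frac{e^{-c\|\beta\|}}{n!}\sup_{\|\tau'\|\le\delta}\big|\langle\tau',\dots,\tau'\rangle_{0,n,\beta}\big|<\infty .
\]
We then let $B_X$ be the interior of the set defined by $\|\tau'\|\le\delta$ and $\re\sigma\cdot\beta\le-c\|\beta\|$ for all active $\beta$.
\end{defn}

By the Cauchy estimates, this is the usual convergence near the large radius limit. The set $B_X$ is convex and nonempty.

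\subsection{Dubrovin connection}

Let $E$ be the Euler vector field and $\mu$ the grading operator. A section $y(\tau,z)$ is flat if
\begin{equation}\label{eq:flat}
\partial_\xi y=-\frac1z\,\xi*_\tau y\quad(\xi\in H^*(X)),
\qquad
z\partial_zy=\Big(\frac1z\,E*_\tau-\mu\Big)y .
\end{equation}
Here $z$ lies in the universal cover of $\bbC^\times$. For dual bases $\{\xi_l\}$ and $\{\xi^l\}$, the first equations are solved by
\begin{equation}\label{eq:L}
L(\tau,z)\alpha=e^{-\sigma/z}\alpha+\sum_{(\beta,n)\ne(0,0)}\sum_l\frac{e^{\sigma\cdot\beta}}{n!}\Big\langle\frac{e^{-\sigma/z}\alpha}{-z-\psi},\tau',\dots,\tau',\xi_l\Big\rangle_{0,n+2,\beta}\xi^l .
\end{equation}
Put $\Ch=\sum_p(2\pi\ii)^p\ch_p$. The $K$-group framing of \cite{Iri09} is
\[
\cZ^K(F)=(2\pi)^{-\dim X/2}\,L(\tau,z)\,z^{-\mu}z^{c_1(X)}\big(\hG_X\Ch(F)\big).
\]
It identifies $K(X)\otimes\bbC$ with the space of flat sections, and
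\begin{equation}\label{eq:pair}
\big(\cZ^K(F_1)(\tau,e^{-\pi\ii}z),\ \cZ^K(F_2)(\tau,z)\big)=\chi(F_1,F_2).
\end{equation}
For a threefold, with $\gamma$ denoting Euler's constant,
\begin{equation}\label{eq:gamma}
\hG_X=\exp\big(-\gamma c_1(X)+\zeta(2)\ch_2(T_X)-2\zeta(3)\ch_3(T_X)\big).
\end{equation}

\section{A criterion for Gamma conjecture III}

\subsection{Stokes subspaces via Laplace transformation}

We need the Stokes decomposition for clusters of eigenvalues, in families that are not isomonodromic at every point. We use the classical Laplace method; compare \cite{BJL} and \cite[Section 2.5]{GGI}.

Let $U$ and $\mu$ be arbitrary endomorphisms of a finite-dimensional space, and let $\cS$ be the space of solutions of
\begin{equation}\label{eq:ode}
z\partial_zy=(U/z-\mu)y .
\end{equation}
Fix $\phi\in\bbR$. For a compact convex set $D\subset\bbC$, let $\cS_D^\phi$ be the space of solutions for which there are $C,M$ with
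\begin{equation}\label{eq:bound}
\|y(z)\|\le C|z|^{-M}\max_{\lambda\in D}|e^{-\lambda/z}|
\qquad\big(|z|\le1,\ |\arg z-\phi|\le\tfrac\pi2\big).
\end{equation}
A \emph{$\phi$-cover} is a list $D_1,\dots,D_m$ of compact convex sets whose interiors cover the spectrum of $U$, such that the intervals $I_j=\im(e^{-\ii\phi}D_j)$ are pairwise disjoint.

\begin{lemma}\label{lem:stokes}
Let $D_1,\dots,D_m$ be a $\phi$-cover.
\begin{enumerate}
\item We have $\cS=\bigoplus_j\cS^\phi_{D_j}$, and the summands do not change when $\phi$ is varied slightly.
\item The summands depend holomorphically on $(U,\mu)$. They have local holomorphic frames satisfying \eqref{eq:bound} uniformly.
\item The dimension of $\cS^\phi_{D_j}$ is the number of eigenvalues of $U$ in $D_j$, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Carlson's theorem: a function of exponential type near infinity in a closed half-plane vanishes if it decays exponentially along both boundary rays.

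Order the sets so that $I_1<\dots<I_m$. Suppose that $\sum_jy_j=0$ with $y_j\in\cS^\phi_{D_j}$. Choose $\lambda_0$ with $\im(e^{-\ii\phi}\lambda_0)$ strictly between $I_{m-1}$ and $I_m$. On the rays $\arg z=\phi\pm\pi/2$ we have
\begin{equation}\label{eq:rays}
|e^{-\lambda/z}|=\exp\big(\mp\im(e^{-\ii\phi}\lambda)/|z|\big).
\end{equation}
Thus $e^{\lambda_0/z}y_m$ decays exponentially on the ray $\phi+\pi/2$. It does so on the ray $\phi-\pi/2$ as well, since $y_m=-\sum_{j<m}y_j$. Carlson's theorem in the variable $1/z$ gives $y_m=0$. By induction, the sum is direct.

Choose $s\in\bbC$ such that $s-\mu$ has no integer eigenvalue, and consider
\begin{equation}\label{eq:okubo}
(\lambda-U)\,w'(\lambda)=(s-1-\mu)\,w(\lambda).
\end{equation}
Its finite singular points are eigenvalues of $U$, and $\infty$ is a regular singular point. Let $w$ be a solution on the simply connected complement of the half-strips $D_j+\bbR_{\ge0}e^{\ii\phi}$. Let $\gamma_j$ be the positively oriented boundary of the $j$th half-strip. Integration by parts shows that
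\[
H_j(w)=z^{-s}\int_{\gamma_j}e^{-\lambda/z}w(\lambda)\,d\lambda
\qquad\big(|\arg z-\phi|<\tfrac\pi2\big)
\]
solves \eqref{eq:ode}. The tails of $\gamma_j$ can be tilted slightly in either direction without meeting an eigenvalue. Hence $H_j(w)$ satisfies \eqref{eq:bound} for $D_j$ and for all phases near $\phi$, locally uniformly in $(U,\mu)$.

The sum $\sum_jH_j(w)$ is the integral over one Hankel contour surrounding the whole spectrum. At infinity, $w$ is a convergent series in terms $\lambda^a(\log\lambda)^l$ with $a\notin\bbZ$. The Hankel integral of $e^{-\lambda/z}\lambda^a$ is a nonzero constant times $z^{a+1}/\Gamma(-a)$. Therefore the leading terms of a nonzero $w$ give nonzero leading terms of $\sum_jH_j(w)$ at $z=\infty$. So $\sum_jH_j$ is injective, and hence bijective. Together with directness, this shows that the image of $H_j$ is $\cS^\phi_{D_j}$, which proves (1).

The maps $H_j$ are holomorphic in $(U,\mu)$. Their ranks are lower semicontinuous and have constant sum, so they are locally constant. This proves (2). For (3), deform $\mu$ to $0$, where the solutions are $e^{-U/z}v$.
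\end{proof}

A phase $\phi$ is \emph{admissible} if $\im(e^{-\ii\phi}u)$ takes distinct values on distinct eigenvalues $u$. In that case we put $\cS_u^\phi=\cS_D^\phi$, where $D$ is a small disc around $u$. By Lemma \ref{lem:stokes}, this does not depend on the disc. For a member $D$ of any $\phi$-cover, we have $\cS_D^\phi=\bigoplus_{u\in D}\cS_u^\phi$.

We apply this to $U=E*_\tau$, and record two properties.

\smallskip
\noindent\emph{Flatness.} For a fixed $\phi$-cover, each $\cS^\phi_D$ is locally independent of $\tau$ as a space of flat sections. Indeed, $\partial_\xi+z^{-1}\xi*_\tau$ maps holomorphic families of solutions of \eqref{eq:ode} to solutions. It preserves \eqref{eq:bound}, by Lemma \ref{lem:stokes}(2) and the Cauchy estimates.

\smallskip
\noindent\emph{Semiorthogonality.} The pairing \eqref{eq:pair} vanishes on $\cS^\phi_{D_i}\times\cS^\phi_{D_j}$ if $I_i<I_j$. Indeed, it is constant in $z$, and it tends to zero along $\arg z=\phi+\pi/2$ by \eqref{eq:rays}.

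\subsection{Property Gamma-III}

\begin{defn}\label{def:III}
We say that $X$ satisfies \emph{Gamma-III at $(\tau,\phi)$}, for an admissible phase $\phi$, if there is a decomposition $K(X)=\bigoplus_uK_u$ such that $\cZ^K(K_u)$ spans $\cS_u^\phi$. By semiorthogonality, $\det\chi|_{K_u}=\pm1$. We say that \emph{positive Gamma-III} holds if all these determinants are $1$. \emph{Gamma conjecture III} asserts that Gamma-III holds at all $\tau\in B_X$ and all admissible phases.
\end{defn}

\begin{remark}\label{rem:II}
The formulation in \cite[Section 2.4]{Iri23} assumes that the connection is of exponential type. The summands used there satisfy \eqref{eq:bound}, so they are the spaces $\cS_u^\phi$. We do not need that assumption.

If the big quantum cohomology is semisimple, then positive Gamma-III is equivalent to the topological form of Gamma conjecture II \cite[Section 2.3]{Iri23}. At a point with distinct eigenvalues, each $\cS_u^\phi$ is spanned by a member of the AEFS, whose self-pairing is $1$. Such points are dense, and the AEFS is locally independent of $\tau$ at every semisimple point \cite[Proposition 2.5.1]{GGI}.
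\end{remark}

\begin{prop}\label{prop:global}
Let $B\supset B_X$ be a convex open set to which the quantum product extends holomorphically. Suppose that at each point of some nonempty open subset of $B$, Gamma-III holds for one admissible phase. Then it holds at every point of $B$, for every admissible phase. The same is true of positive Gamma-III.
\end{prop}

\begin{proof}
First fix $\tau$. The decomposition is constant between consecutive non-admissible phases, so it suffices to cross one such phase $\phi_0$. Group the eigenvalues according to the value of $\im(e^{-\ii\phi_0}u)$. Thin neighbourhoods of the convex hulls of the groups form a $\phi$-cover for all $\phi$ near $\phi_0$. So the sum of the Stokes subspaces in each group is the same for the two phases $\phi_\pm=\phi_0\pm\epsilon$.

Let $u_1,\dots,u_m$ be one group, ordered by increasing $\re(e^{-\ii\phi_0}u)$. We claim that
\[
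F_a^\pm=\bigoplus_{b\ge a}\cS_{u_b}^{\phi_\pm}
\]
does not depend on the sign. Write a nonzero $y\in F_a^+$ as $\sum_by_b$ with $y_b\in\cS_{u_b}^{\phi_-}$, and take the least $b$ with $y_b\ne0$. If $b<a$, then $e^{u_b/z}y_b$ decays exponentially along $\arg z=\phi_0$. It also has subexponential growth on an open sector of opening greater than $\pi$ containing this ray. By the Phragm\'en--Lindel\"of principle, it decays exponentially on every ray of the sector. Carlson's theorem then gives $y_b=0$, a contradiction. Hence $F_a^+\subset F_a^-$, and the dimensions agree.

Write $F_a=F_a^\pm$. By semiorthogonality, the two spaces $\cS_{u_a}^{\phi_\pm}$ are the left and right orthogonals of $F_{a+1}$ in $F_a$. If Gamma-III holds on one side, then each $F_a$ is spanned by a sublattice of $K(X)$ on which $\chi$ is unimodular. Both orthogonal splittings are therefore integral. On either side, the $a$th summand has determinant $\det\chi|_{F_a}/\det\chi|_{F_{a+1}}$. So both properties are independent of the phase.

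Let $B^\circ\subset B$ be the set where the number of distinct eigenvalues is maximal. It is the complement of a proper analytic subset, so it is connected and dense. By flatness and the independence of the phase, each property is open and closed on $B^\circ$. It therefore holds on all of $B^\circ$. At any other point, flatness shows that each Stokes subspace is a sum of Stokes subspaces at a nearby point of $B^\circ$. Both properties are preserved by forming such sums.
\end{proof}

In particular, Gamma conjecture III does not depend on the constants in Definition \ref{def:conv}.

\section{Quantum cohomology and conifold transitions}

From now on we fix a conifold transition $Y\rightsquigarrow X$.

\subsection{Topology}

There is a continuous map $r\colon X\to X_0$ collapsing $k$ disjoint three-spheres to the nodes. Put
\[
W=\sum_i\bbC\,[C_i]\subset H^4(Y),\qquad V=W^\perp\subset H^*(Y),
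\]
\[
\Lambda=\{F\in K(Y)\mid c_1(F)\cdot C_i=0\text{ for all }i\}.
\]
The exact sequences of the pairs show that $\pi^*$ identifies $H^*(X_0)$ with $V$, and $K^0(X_0)$ modulo torsion with $\Lambda$. They also show that $r^*$ is surjective on even cohomology and on $K^0$, because the corresponding reduced groups of $S^3$ vanish. We obtain surjections
\[
\rho\colon V\to H^*(X),\qquad\rho_K\colon\Lambda\to K(X),\qquad\ch\circ\rho_K=\rho\circ\ch .
\]
The map $\rho$ is a graded ring homomorphism preserving the Poincar\'e pairing. Its kernel is therefore the radical of $V$, which is $W$.

\begin{lemma}\label{lem:chern}
We have $\rho(c_j(Y))=c_j(X)$ for $j=1,2$, and
\[
\rho(\hG_Y)=\hG_X\big(1-2k\zeta(3)\pt\big).
\]
Moreover, $\rho_K$ preserves the Euler pairing.
\end{lemma}

\begin{proof}
Since $c_1(Y)\cdot C_i=0$, all Chern classes of $Y$ lie in $V$. Let $X^\circ$ be the complement in $X_0$ of small conical neighbourhoods of the nodes. It lies in both $X$ and $Y$, and the two tangent bundles are isomorphic on it. The links are simply connected, so $H^2(X_0)\to H^2(X^\circ)$ is injective. This gives the claim for $c_1$. Every class in $H^2(X_0)$ lifts to $H^2(X^\circ,\partial X^\circ)$, so its pairing with $c_2$ can be computed on $X^\circ$. This gives the claim for $c_2$. The Todd classes thus correspond, and $\rho_K$ preserves $\chi$.

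The transition replaces $k$ two-spheres by $k$ three-spheres. Hence $\rho(c_3(Y))=c_3(X)+2k\pt$, and so $\rho(\ch_3T_Y)=\ch_3T_X+k\pt$. Now apply \eqref{eq:gamma}.
\end{proof}

\subsection{Gromov--Witten invariants}

Choose a relatively ample line bundle on the smoothing, and let $H\in V$ be the class it induces on $Y$. Then $\rho(H)$ is ample on $X$. Call a curve class $\beta$ on $Y$ \emph{horizontal} if $H\cdot\beta>0$. We use three known results.

\begin{enumerate}
\item[(a)] (Multiple covers \cite{Voi}.) The classes that are not horizontal contribute $\sum_i\Li_3(e^{\sigma\cdot C_i})$ to the potential of $Y$.

\item[(b)] (Transitions \cite[Theorem B]{LR}; see also \cite{IX}.) For $0\ne\beta\in H_2(X,\bbZ)\cong H_2(X_0,\bbZ)$ and $\alpha_j\in V$,
\[
\langle\rho\alpha_1,\dots,\rho\alpha_n\rangle^X_{0,n,\beta}=\sum_{\pi_*\tilde\beta=\beta}\langle\alpha_1,\dots,\alpha_n\rangle^Y_{0,n,\tilde\beta}.
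\]

\item[(c)] (Flops \cite[Theorem A]{LR}.) Let $Y^+$ be the flop of $C_1,\dots,C_k$. Under the natural identification of the (co)homology groups, the invariants of $Y$ and $Y^+$ in horizontal classes agree.
\end{enumerate}

\begin{lemma}\label{lem:bound}
There is a constant $c_0$ such that $\|\beta\|\le c_0\,H\cdot\beta$ for every active horizontal class $\beta$ on $Y$.
\end{lemma}

\begin{proof}
Let $A$ be ample on $Y$. For large $m$, the class $mH-A$ becomes ample on $Y^+$. By (c), $\beta$ is effective on both $Y$ and $Y^+$. Hence $0\le A\cdot\beta\le m\,H\cdot\beta$. On effective classes, $\|\beta\|$ is bounded by a constant multiple of $A\cdot\beta$.
\end{proof}

Assume now that the big quantum cohomology of $Y$ converges, with constants $c,\delta$. In (b), Lemma \ref{lem:bound} bounds $\|\tilde\beta\|$ by a constant multiple of $\|\beta\|$. Choosing a graded linear section of $\rho$, we see that the big quantum cohomology of $X$ converges.

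Define $B'$ in the same way as $B_Y$, but using only the horizontal active classes. Put
\[
B^+=\{\tau\in B'\mid\re\sigma\cdot C_i<0\text{ for all }i\}.
\]
This convex set contains $B_Y$, and the quantum product is holomorphic on it by (a). If $\xi\in V$, the terms in (a) do not contribute to $\xi*_\tau$. So $\xi*_\tau$ is holomorphic on all of $B'$. In particular, so is $E*_\tau$.

By Lemma \ref{lem:bound}, for small $\eta>0$ the set $B'$ contains
\[
\cN=\{\sigma_1+H\log Q+\tau'\mid\|\sigma_1\|<1,\ 0<|Q|<\eta,\ \|\tau'\|<\eta\}.
\]
Here $\sigma_1\in H^2(Y)$, and all branches of $\log Q$ are allowed. After shrinking $\eta$, the set $\rho(\cN\cap V)$ is a nonempty open subset of $B_X$. The following description is due to Iritani and Xiao \cite{IX}; we include the short proof.

\begin{lemma}\label{lem:subq}
For $\tau\in\cN\cap V$ and $\xi\in V$, the operator $\xi*_\tau$ preserves $V$ and $W$. It induces $\rho(\xi)*_{\rho(\tau)}$ on $V/W=H^*(X)$.
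\end{lemma}

\begin{proof}
For $\tau\in V$, the factor $e^{\sigma\cdot\tilde\beta}$ depends only on $\pi_*\tilde\beta$. So (b) gives
\[
(\xi*_\tau\alpha,\alpha')=(\rho\xi*_{\rho\tau}\rho\alpha,\rho\alpha')\qquad(\alpha,\alpha'\in V).
\]
Taking $\alpha'\in W$ shows that $\xi*_\tau V\subset W^\perp=V$. Taking $\alpha\in W$ shows that $\xi*_\tau W\subset V^\perp=W$. The last assertion follows from the same identity.
\end{proof}

\section{The $\hG$-integral structure of the smoothing}

Fix an ample class $A$ on $Y$.

\begin{thm}\label{thm:limit}
Let $\tau_0\in\cN\cap V$ and $F\in K(Y)$, and fix $z$. Then $\cZ^K_Y(F)(\tau_0-\epsilon A,z)$ has a limit as $\epsilon\to0^+$ if and only if $F\in\Lambda$. In that case the limit lies in $V$, and
\[
\rho\Big(\lim_{\epsilon\to0^+}\cZ^K_Y(F)(\tau_0-\epsilon A,z)\Big)=\cZ^K_X(\rho_KF)(\rho\tau_0,z).
\]
\end{thm}

\begin{proof}
We split $L_Y$ into an explicit factor and a factor that is holomorphic at $\epsilon=0$.

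\smallskip
\noindent\emph{Step 1: the exceptional factor.}
Let $L_0(\sigma,z)$ be the part of \eqref{eq:L} with $\tau'=0$ and $\beta$ not horizontal. Put $t_i=\sigma\cdot C_i$ and $\ell_{j,i}=\Li_j(e^{t_i})$. Let $\alpha_0\in\bbC$ and $\alpha_2\in H^2(Y)$ be the components of $\alpha$ in degrees $0$ and $2$. We claim that
\begin{equation}\label{eq:L0}
\begin{aligned}
L_0(\sigma,z)\alpha=e^{-\sigma/z}\alpha
&+\alpha_0\sum_i\Big(\frac{t_i\ell_{1,i}-\ell_{2,i}}{z^2}\,[C_i]+\frac{2\ell_{3,i}-t_i\ell_{2,i}}{z^3}\,\pt\Big)\\
&+\sum_i(\alpha_2\cdot C_i)\Big(-\frac{\ell_{1,i}}{z}\,[C_i]+\frac{\ell_{2,i}}{z^2}\,\pt\Big).
\end{aligned}
\end{equation}
By (a), the left side satisfies
\[
\partial_\xi y=-\frac1z\Big(\xi\cup y+\sum_i(\xi\cdot C_i)(y_2\cdot C_i)\,\ell_{0,i}\,[C_i]\Big)\qquad(\xi\in H^2(Y)).
\]
So does the right side, since $\frac{d}{dt}\Li_j(e^t)=\Li_{j-1}(e^t)$. For $\sigma=-sA$ with $s\to+\infty$, both sides differ from $e^{-\sigma/z}\alpha$ by exponentially small terms. As $e^{\sigma/z}$ is polynomial in $s$, the two solutions coincide. Note that $L_0$ commutes with $H\cup$, because $H\cdot C_i=0$.

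\smallskip
\noindent\emph{Step 2: the holomorphic factor.}
Write $\tau=\sigma_1+H\log Q+\tau'$, and regard $\sigma_1$ as a parameter. The equations \eqref{eq:flat} in the directions $Q$ and $\tau'$ involve only operators $\xi*_\tau$ with $\xi\in V$. These are holomorphic for $\|\sigma_1\|<1$, $|Q|<\eta$ and $\|\tau'\|<\eta$, and they reduce to cup products at $Q=0$. We thus have a flat connection with a logarithmic pole along $Q=0$, whose residue $H/z$ is nilpotent. It has a unique fundamental solution
\[
G(\sigma_1,Q,\tau',z)\,Q^{-H/z},
\]
where $G$ is holomorphic in $(\sigma_1,Q,\tau')$ and equals the identity at $Q=\tau'=0$. Indeed, the part of $G$ of total degree $m>0$ in $(Q,\tau')$ is obtained from the lower parts by inverting $m+z^{-1}\operatorname{ad}(H\cup)$.

By \eqref{eq:L}, $L_Y\,Q^{H/z}$ is a power series in $(Q,\tau')$ with constant term $L_0(\sigma_1,z)$. Since $L_0$ commutes with $H\cup$, uniqueness gives
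\begin{equation}\label{eq:factor}
L_Y(\tau,z)=G\,L_0(\sigma,z)\qquad(\tau\in\cN\cap B^+).
\end{equation}
In the same way $L_X=G_X\,e^{-\sigma/z}$, where $G_X$ is defined using $\rho(H)$. If $\sigma_1\in V$, then Lemma \ref{lem:subq} and the recursion show that $G$ preserves $V$ and $W$, and induces $G_X$ on $V/W$.

\smallskip
\noindent\emph{Step 3: the limit.}
Apply \eqref{eq:factor} to
\[
\alpha=z^{-\mu}z^{c_1(Y)}\big(\hG_Y\Ch F\big)
\]
at $\tau_0-\epsilon A$. We have $\alpha_2\cdot C_i=2\pi\ii\,z^{1/2}\,c_1(F)\cdot C_i$ and $t_i=-\epsilon A\cdot C_i$. The matrix $G$ has an invertible limit, and $\ell_{1,i}=-\log\epsilon+O(1)$. By \eqref{eq:L0}, a limit exists exactly when
\[
\sum_i\big(c_1(F)\cdot C_i\big)[C_i]=0 .
\]
Pairing with $c_1(F)$ gives a sum of squares of integers. So this condition is equivalent to $F\in\Lambda$.

Let $F\in\Lambda$, so that $\alpha\in V$. Let $\sigma_0$ be the degree-two part of $\tau_0$. Then
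\[
\lim_{\epsilon\to0^+}L_0(\sigma_0-\epsilon A,z)\alpha
=e^{-\sigma_0/z}\Big(1+\frac{2k\zeta(3)}{z^3}\pt\Big)\alpha-\frac{\zeta(2)\alpha_0}{z^2}\sum_i[C_i].
\]
This lies in $V$, and its last term lies in $W$. As operators, $z^{-3}\pt\,z^{-\mu}=z^{-\mu}\pt$. By Lemma \ref{lem:chern}, the image of the limit under $\rho$ is therefore
\[
e^{-\rho(\sigma_0)/z}\,z^{-\mu}z^{c_1(X)}\big(\hG_X\Ch(\rho_KF)\big).
\]
Applying $(2\pi)^{-3/2}G_X$ finishes the proof.
\end{proof}

\section{Gamma conjectures for the smoothing}

Fix $\tau_0\in\cN\cap V$ and put $\tau_\epsilon=\tau_0-\epsilon A$. The operator $U_\epsilon=E*_{\tau_\epsilon}$ on $H^*(Y)$ is holomorphic at $\epsilon=0$. Choose a phase $\phi$ admissible for $U_0$, and small discs $D_u$ around the eigenvalues $u$ of $U_0$. For all small $\epsilon\ge0$, these discs form a $\phi$-cover for $U_\epsilon$. Denote the corresponding summands by $\cS_u(\epsilon)$. By Lemmas \ref{lem:chern} and \ref{lem:subq}, the eigenvalues of $X$ at $\rho\tau_0$ are among the numbers $u$.

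\begin{thm}\label{thm:main}
Suppose that $Y$ satisfies Gamma conjecture III. Then there is a decomposition $K(Y)=\bigoplus_uK_u$ such that $\cZ^K_Y(K_u)$ spans $\cS_u(\epsilon)$ for all small $\epsilon>0$. We have
\begin{equation}\label{eq:dec}
K(X)=\bigoplus_u\rho_K(K_u\cap\Lambda),
\end{equation}
and these summands span the Stokes subspaces of $X$ at $(\rho\tau_0,\phi)$. Consequently, $X$ satisfies Gamma conjecture III. If positive Gamma-III holds for $Y$, then it holds for $X$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:global}, $Y$ satisfies Gamma-III on $B^+$. The space $\cS_u(\epsilon)$ is a sum of Stokes subspaces for an admissible phase near $\phi$. This gives the lattices $K_u$. By flatness, they do not depend on small $\epsilon>0$.

Put $\Lambda_u=K_u\cap\Lambda$. We first show that
\begin{equation}\label{eq:Lambda}
\Lambda=\bigoplus_u\Lambda_u .
\end{equation}
Identify solutions with their values at $z=e^{\ii\phi}$. By Lemma \ref{lem:stokes}(2), the projections $P_u(\epsilon)$ onto $\cS_u(\epsilon)$ are continuous at $\epsilon=0$. Let $F\in\Lambda$, and write $F=\sum_uF_u$ with $F_u\in K_u$. Then
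\[
\cZ^K_Y(F_u)(\tau_\epsilon)=P_u(\epsilon)\,\cZ^K_Y(F)(\tau_\epsilon).
\]
By Theorem \ref{thm:limit}, the right side has a limit. The same theorem then gives $F_u\in\Lambda$. This proves \eqref{eq:Lambda}.

The limit of $\cZ^K_Y(F_u)$ lies in $\cS_u(0)$, so it satisfies \eqref{eq:bound} for $D_u$. So does its image under $\rho$, which is $\cZ^K_X(\rho_KF_u)$. Thus $\cZ^K_X(\rho_K\Lambda_u)$ lies in the summand of the flat sections of $X$ attached to $D_u$. These summands are independent, and $\rho_K$ is surjective. This proves \eqref{eq:dec}, and shows that each $\rho_K\Lambda_u$ spans its summand. Hence $X$ satisfies Gamma-III at $(\rho\tau_0,\phi)$. The points $\rho\tau_0$ fill an open set, so Proposition \ref{prop:global} gives Gamma conjecture III for $X$.

It remains to compare determinants. Let $R=\ker\rho_K$ and $R_u=R\cap\Lambda_u$. By \eqref{eq:dec} and \eqref{eq:Lambda}, we have $R=\bigoplus_uR_u$. The space $R\otimes\bbQ$ is spanned by the classes $\cO_{C_i}(-1)$, whose Chern characters are $[C_i]$. For every $F\in K(Y)$,
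\[
\chi(\cO_{C_i}(-1),F)=c_1(F)\cdot C_i=-\chi(F,\cO_{C_i}(-1)).
\]
So $\chi$ is skew-symmetric on $R\times K(Y)$, and it induces a pairing of $R$ with $K(Y)/\Lambda$ that is perfect over $\bbQ$.

For $u\ne u'$, one of $\chi(K_u,K_{u'})$ and $\chi(K_{u'},K_u)$ vanishes. By skew-symmetry, $R_u$ is orthogonal to $K_{u'}$ on both sides. Hence the pairing of $R_u$ with $K_u/\Lambda_u$ is perfect over $\bbQ$. In a basis adapted to $R_u\subset\Lambda_u\subset K_u$, the Gram matrix of $K_u$ is
\[
\begin{pmatrix}0&0&M\\0&S&*\\-M^{t}&*&*\end{pmatrix},
\]
where $M$ is square and $S$ is a Gram matrix of $\rho_K\Lambda_u$. Its determinant is $(\det M)^2\det S$. If positive Gamma-III holds for $Y$, this determinant is $1$, and so $\det S=1$. Proposition \ref{prop:global} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Convergence for $X$ was shown after Lemma \ref{lem:bound}. Part (1) is contained in Theorem \ref{thm:main}. Part (2) follows from its last assertion and Remark \ref{rem:II}.
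\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:toric}]
The toric threefold has a projective toric small resolution $Y$, and $-K_Y$ is nef. The big quantum cohomology of $Y$ converges by \cite{Iri07}. For a projective toric manifold with nef anticanonical class, Iritani \cite[Section 4.3]{Iri09} identifies the $\hG$-integral structure, together with its pairing, with the lattice of Lefschetz thimbles of the mirror superpotential. For general parameters this superpotential is a Morse function, and its thimbles give the AEFS. Thus $Y$ satisfies the topological form of Gamma conjecture II, and hence Gamma conjecture III. Now apply Theorem \ref{thm:A}.
\end{proof}

\end{document}
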